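\documentclass[parskip=never,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mk}{\mathrm{Mk}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\op}{\mathrm{op}}
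\newcommand{\id}{\mathrm{id}}
\newcommand{\cone}{\triangleright}
\newcommand{\Gr}{{\textstyle\int}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator*{\colim}{colim}

\title{On the minimal localizer of marked categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grothendieck conjectured, and Cisinski proved, that Quillen's Theorem A determines the weak homotopy equivalences of small categories. We prove the corresponding statement for $\infty$-categories. The functors of marked categories that become equivalences after $\infty$-categorical localization form the smallest weakly saturated class which contracts the marked arrow and the free isomorphism, is preserved by partially lax Grothendieck constructions, and satisfies Theorem A for precofibred functors. Without the isomorphism, the same axioms produce Segal spaces. We classify all classes satisfying the axioms and show that the comma form of Theorem A is not sufficient. Using a cellular form of Theorem A, we also characterize the equivalences of $(\infty,n)$-categories for every finite $n$.
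\par\medskip\noindent
\textbf{Keywords}: Quillen's Theorem A, basic localizer, partially lax colimit, Segal space, $(\infty,n)$-category.
\par\medskip\noindent
\textbf{MSC}: 18N55, 18N60, 18N65, 55U35.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Theorem A and partially lax colimits}

Many $\infty$-categories are first met as a \emph{marked category}: an ordinary category $C$ with a wide subcategory $W_C$ of arrows that ought to be invertible. Inverting them gives an $\infty$-category $LC$. A marking-preserving functor $f$ is a \emph{Dwyer--Kan equivalence} if $Lf$ is an equivalence. The objects and maps in this definition are elementary, but the condition is not. One would like rules, stated in ordinary category theory, that produce Dwyer--Kan equivalences. One would also like to know when the list of rules is complete.

If all arrows are marked, both problems have classical solutions. The main rule is Quillen's Theorem A \cite{Qu}. Grothendieck turned its relative form into the notion of a basic localizer and conjectured that the smallest basic localizer is the class of weak homotopy equivalences \cite{PS}. Cisinski proved this in \cite{Ci04}. Theorem A can therefore serve as a \emph{definition} of homotopy theory. Chiche \cite{Ch} and H\"ormann \cite{Ho} extended the result to $2$-categories and to diagrams in a site. What is characterized in these extensions is still homotopy types, or sheaves of them.

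For general markings the first problem was taken up by Abell\'an and Stern \cite{AS22,Ab,AS23}. In \cite{AS23} they show that a functor of marked $\infty$-bicategories is cofinal for partially lax colimits exactly when it induces equivalences on the localizations of all lax comma objects. They deduce a Theorem A: such a functor induces an equivalence on localizations. There are now model-independent proofs \cite{AHM} and versions in all dimensions \cite{Lo,GH}. These results take place inside a given theory of higher categories, and they do not address the second problem. That problem is the subject of this paper.

A small example shows what is at stake. Consider the marked poset
\[
 Z=\bigl(\,a\longrightarrow b\xleftarrow{\ \sim\ }b'\longrightarrow c\,\bigr).
\]
Collapsing the marked arrow gives a Dwyer--Kan equivalence $Z\to[2]$. It expresses the Segal condition, since $[2]$ contains a composite that is absent from $Z$. We will see that no number of applications of the comma form of Theorem A can create this composite.

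Partially lax colimits can. Let $S$ be a marked category and let $F$ be a functor from $S$ to marked categories. An arrow $(s,x)\to(t,y)$ of the Grothendieck construction $\Gr_SF$ is a pair $(u\colon s\to t,\ \alpha\colon u_!x\to y)$. We mark it if both $u$ and $\alpha$ are marked. This is the usual model for the partially lax colimit of $F$. Now $Z$ and $[2]$ are the Grothendieck constructions, over an unmarked arrow, of
\[
 [0]\xrightarrow{\ b\ }\bigl(b\xleftarrow{\sim}b'\to c\bigr)
 \qquad\text{and}\qquad
 [0]\xrightarrow{\ 0\ }[1].
\]
These two diagrams differ by a deformation retraction. So the Segal condition is forced on us once Grothendieck constructions are required to be homotopy invariant.

\subsection{The minimality theorem}

Let $\Mk$ be the category of small marked categories. We write $C^\flat$ if only identities are marked, $C^\sharp$ if all arrows are marked, and $J$ for the free isomorphism. A \emph{marked precofibration} is a precofibred (that is, locally cocartesian) functor whose marking is determined by the base and the fibres in the same way as for $\Gr_SF$; see Definition~\ref{def:pre}.

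\begin{definition}\label{def:loc}
A class $\W$ of morphisms of $\Mk$ is a \emph{directed localizer} if the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item $\W$ is weakly saturated: it contains the identities, satisfies $2$-out-of-$3$, and contains every $r$ that has a section $i$ with $ir\in\W$.
\item The functor $[1]^\sharp\to[0]$ is in $\W$.
\item If $S$ is a marked category and $F\to G$ is a natural transformation of functors $S\to\Mk$ with components in $\W$, then $\Gr_SF\to\Gr_SG$ is in $\W$.
\item If $p\colon X\to S$ is a marked precofibration and $X_s\to[0]$ is in $\W$ for each fibre $X_s$, then $p$ is in $\W$.
\end{enumerate}
We call $\W$ \emph{complete} if it also contains $J^\flat\to[0]$.
\end{definition}

Axiom (L4) is the marked version of the corollary that Quillen draws from Theorem A in \cite[\S1]{Qu}. None of the axioms mentions simplicial sets, spaces or localizations. Our main result is Theorem~\ref{thm:main}.

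\begin{thm*}
The smallest complete directed localizer is the class of Dwyer--Kan equivalences. The smallest directed localizer consists of those Dwyer--Kan equivalences $C\to D$ for which $W_C\to W_D$ is a weak homotopy equivalence.
\end{thm*}

Inverting the first class gives the $\infty$-category of $\infty$-categories. Inverting the second gives that of Segal spaces. All other solutions of the axioms are found in Theorem~\ref{thm:class}.

\begin{thm*}
Directed localizers are in bijection with the strongly saturated classes of maps of Segal spaces that are stable under products.
\end{thm*}

In Grothendieck's setting, the analogue of (L4) follows from that of (L3). Here neither implies the other, and the main theorem fails if either is dropped (Proposition~\ref{prop:indep}). In particular the Theorem A of \cite{AS23} does not determine the Dwyer--Kan equivalences, even if all marked $\infty$-bicategories are allowed.

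In higher dimensions we use another classical form of Theorem A, in which fibres over objects are replaced by inverse images of cells. The following is Theorem~\ref{thm:n}.

\begin{thm*}
Let $1\le n<\infty$. The functors of marked strict $n$-categories that induce equivalences of $(\infty,n)$-categories form the smallest class that satisfies \textup{(L1)--(L3)} and the cellular Theorem A, contains $J^\flat\to[0]$, and is stable under suspension.
\end{thm*}

The proof of the main theorem uses Cisinski's theorem as an input, and it borrows his idea of pulling a localizer back to presheaves. We construct a realization functor from simplicial spaces to marked categories. The example above shows that it sends Segal equivalences into any directed localizer. The remaining task is to prove, from the axioms alone, that every marked category is equivalent to a realization. Subdivision reduces this to finite linear orders with arbitrary markings. There the difficulty is that a marked arrow may factor through unmarked ones. We deal with it by replacing the top element with a contractible poset of four elements (Proposition~\ref{prop:chains}).

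Some neighbouring facts are known. That Dwyer--Kan equivalences \emph{satisfy} the axioms is essentially contained in work on fibrewise localization \cite{Hi16,HM}. That marked categories model $\infty$-categories and Segal spaces is due to Barwick and Kan \cite{BK}, whose weak equivalences are defined through simplicial spaces. The unicity theorems of To\"en \cite{To} and of Barwick and Schommer-Pries \cite{BSP} characterize theories of higher categories by homotopical axioms. The new content here is the minimality and the classification.

\subsection{A class of examples}

Let $\mathcal E$ be a collection of $\infty$-categories. Consider the marked functors $C\to D$ such that
\[
 \Fun(LD,E)\longrightarrow\Fun(LC,E)
\]
is an equivalence for all $E\in\mathcal E$. By Proposition~\ref{prop:sound} they form a complete directed localizer. If $\mathcal E$ consists of the $\infty$-groupoids, we obtain the weak homotopy equivalences. Ordinary categories give the functors that induce equivalences of ordinary localizations, and idempotent complete $\infty$-categories give the Morita equivalences. Corollary~\ref{cor:cof} shows that, over ordinary marked categories, the cofinality criterion of \cite{Ab,AS23} holds for every directed localizer.

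\subsection{Variances}

Axioms (L3) and (L4) have duals, which concern contravariant Grothendieck constructions and prefibred functors. We do not assume them. They follow from the classification, as does the extension of (L3) from strict diagrams to arbitrary marked precofibrations (Corollary~\ref{cor:dual}). The choice of variance in Definition~\ref{def:loc} is therefore immaterial.

\section{Preliminaries}

\subsection{Marked categories and Grothendieck constructions}

Markings are closed under composition and need not contain the isomorphisms. Subcategories carry the induced marking. An arrow of a product or pullback is marked if its components are. A \emph{marked chain} is a finite nonempty linear order with a marking.

A \emph{homotopy} between marked functors is a natural transformation with marked components, or equivalently a marked functor $C\times[1]^\sharp\to D$. A \emph{deformation retraction} is a marked functor $r$ with a section $i$ such that $ir$ is joined to the identity by a zigzag of homotopies. For example, $C^\sharp\to[0]$ is one if $C$ has an initial or a terminal object.

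\begin{lemma}\label{lem:htpy}
A weakly saturated class that contains all projections $C\times[1]^\sharp\to C$ contains all deformation retractions and their sections. This applies to any class satisfying \textup{(L1)--(L3)}.
\end{lemma}
\begin{proof}
Both inclusions $C\to C\times[1]^\sharp$ lie in the class, so membership is invariant under homotopy. Thus $ir$ lies in the class, and hence so do $r$ and $i$. Axiom (L3) for constant diagrams says that the class is stable under products with any marked category.
\end{proof}

For $F\colon S\times T\to\Mk$ there are Fubini isomorphisms $\Gr_S\Gr_TF\cong\Gr_{S\times T}F\cong\Gr_T\Gr_SF$. A strict cocone from $G\colon I\to\Mk$ to $C$ induces a marked functor $\Gr_{I^\sharp}G\to C$. If this lies in $\W$, we call the cocone a \emph{$\W$-colimit}, or a \emph{$\W$-pushout} when $I$ is a span.

The \emph{cone} $C^\cone$ is the Grothendieck construction of $C\to[0]$ over $[1]^\flat$. For marked chains $D$ and $T$, the \emph{wedge} $D\vee T$ is the chain obtained by identifying the top of $D$ with the bottom of $T$, with the generated marking. Thus $D^\cone=D\vee[1]^\flat$.

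\begin{definition}\label{def:pre}
A \emph{marked precofibration} is a marked functor $p\colon X\to S$ together with an arrow $\lambda_{u,x}\colon x\to u_!x$ over $u$ for each $u\colon s\to t$ and $x\in X_s$. We require that $\lambda_{\id,x}=\id$ and that:
\begin{enumerate}[label=(\alph*),noitemsep]
\item every $g\colon x\to y$ over $u$ factors uniquely as $\bar g\circ\lambda_{u,x}$ with $\bar g$ in the fibre $X_t$;
\item $g$ is marked if and only if $u$ and $\bar g$ are marked;
\item the resulting functors $u_!\colon X_s\to X_t$ preserve marked arrows.
\end{enumerate}
A \emph{morphism} of marked precofibrations is a marked functor over $S$ that preserves the arrows $\lambda_{u,x}$.
\end{definition}

Marked precofibrations are stable under pullback. Each projection $\Gr_SF\to S$ is one.

\subsection{Basic localizers and Segal spaces}

We write $|A|$ for the classifying space of a category $A$.

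\begin{theorem}[Cisinski \cite{Ci04}]\label{thm:cis}
Let $\mathcal V$ be a weakly saturated class of functors between small categories. Suppose that it contains $A\to[0]$ whenever $A$ has a terminal object, and that it contains every functor $A\to B$ over a category $S$ for which all $A_{/s}\to B_{/s}$ lie in $\mathcal V$. Then $\mathcal V$ contains all weak homotopy equivalences.
\end{theorem}

We present diagrams of spaces by diagrams of categories. For a small category $K$, the $\infty$-category of $K$-diagrams of spaces is the localization of $\Fun(K,\Cat)$ at the objectwise weak homotopy equivalences. Two strict diagrams that become equivalent are joined by a zigzag of such maps. This follows from Thomason's model structure \cite{Th80} and \cite[Prop.~1.3.4.25]{HA}. Moreover, for $Y\colon I\to\Cat$ there is a natural equivalence $|\Gr_IY|\simeq\colim_I|Y|$ \cite{Th79}.

A class of maps in a presentable $\infty$-category is \emph{strongly saturated} if it contains the equivalences, satisfies $2$-out-of-$3$, and is closed under colimits in the arrow category. Such a class is closed under retracts. The maps inverted by the localization at a set of maps form the smallest strongly saturated class containing that set \cite[Prop.~5.5.4.15]{HTT}.

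Let $\cP(\Delta)$ be the $\infty$-category of simplicial spaces. The nerve $NC$ of a category is regarded as a discrete simplicial space. We have localizations
\[
 \sg\colon\cP(\Delta)\to\Seg,\qquad \ac\colon\cP(\Delta)\to\Cat_\infty .
\]
The first is taken at the maps $\Delta^m\amalg_{\Delta^0}\Delta^1\to\Delta^{m+1}$, and its local objects are the Segal spaces. The second is taken at these maps and $NJ\to\Delta^0$. The functor $\ac$ preserves finite products, and $Y\to\ac Y$ is fully faithful if $Y$ is a Segal space \cite{Re01,JT}. We call the maps inverted by $\sg$ \emph{Segal equivalences}.

\begin{lemma}\label{lem:seg}
A map of simplicial spaces is a Segal equivalence if and only if it is an equivalence in degree $0$ and is inverted by $\ac$.
\end{lemma}
\begin{proof}
The generating maps have both properties, so all Segal equivalences do. For the converse we may therefore consider a map $Y\to Y'$ of Segal spaces. Full faithfulness says that $Y_1$ is the pullback of $(\ac Y)_1$ along $Y_0^2\to(\ac Y)_0^2$, and similarly for $Y'$. So the map is an equivalence in degree $1$, and hence in all degrees.
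\end{proof}

\section{The main theorem}

\subsection{The Segal space of a marked category}

We first construct the directed localizers that occur in the statements.

\begin{construction}
For a marked category $C$, define $\cN C\colon\Delta^\op\to\Cat$ by
\[
 (\cN C)_m=(NC)_m\amalg_{(NW_C)_m}\Fun([m],W_C).
\]
Its objects are the functors $[m]\to C$. Its nonidentity arrows are the nonidentity homotopies between functors that land in $W_C$. It is thus a subobject of Rezk's classification diagram \cite{Re01}, and $\cN(C^\flat)=NC$.

The pushout is a homotopy pushout, since it only adjoins a discrete set. The simplicial space $|\Fun([\bullet],W_C)|$ is constant, and the map to it from $NW_C$ is an equivalence on realizations. So $\cN C$ presents $NC\amalg_{NW_C}|W_C|$. We put
\[
 \Lambda C=\sg(\cN C),
\]
and write $\W_\Lambda$ for the class of marked functors inverted by $\Lambda$.
\end{construction}

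By construction $(\Lambda C)_0\simeq|W_C|$ and $\ac\Lambda C\simeq C\amalg_{W_C}|W_C|=LC$. By Lemma~\ref{lem:seg}, the class $\W_\Lambda$ consists of the Dwyer--Kan equivalences $C\to D$ that induce an equivalence $|W_C|\to|W_D|$. Since $L$ preserves finite products, the same lemma shows that $\Lambda$ does. As $\Lambda([1]^\sharp)$ is terminal, $\Lambda$ inverts deformation retractions.

\begin{lemma}\label{lem:colim}
Consider a strict cocone from $G\colon I\to\Mk$ to $C$.
\begin{enumerate}[label=\roman*)]
\item If $\colim_iNG(i)\simeq NC$ and $\colim_iNW_{G(i)}\simeq NW_C$ in $\cP(\Delta)$, then $\Lambda$ takes the cocone to a colimit.
\item $\Lambda$ takes the cocone to a colimit if and only if it is a $\W_\Lambda$-colimit.
\end{enumerate}
\end{lemma}

The hypothesis of i) says that every simplex of $NC$ has a weakly contractible category of lifts to the $NG(i)$, and similarly for $NW_C$.

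\begin{proof}
Part i) follows from the formula for $\cN C$. For ii), put $\widetilde G(i)=\Gr_{(I_{/i})^\sharp}G$. This diagram has a strict cocone to $\Gr_{I^\sharp}G$. A simplex of the target, marked or not, whose last vertex lies over $j$ has $I_{j/}$ as its category of lifts. So i) applies. The functors $\widetilde G(i)\to G(i)$, $(u,x)\mapsto u_!x$, are deformation retractions. They are natural in $i$ and compatible with the maps to $C$. Hence $\colim\Lambda G\to\Lambda C$ is equivalent to $\Lambda(\Gr_{I^\sharp}G)\to\Lambda C$.
\end{proof}

Call a strongly saturated class in $\Seg$ \emph{cartesian} if it is stable under products with any object.

\begin{proposition}\label{prop:sound}
Let $\cS$ be a cartesian class and put $\W=\Lambda^{-1}\cS$. If a morphism $X\to X'$ of marked precofibrations over $S$ lies in $\W$ on every fibre, then it lies in $\W$. In particular $\W$ is a directed localizer.
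\end{proposition}
\begin{proof}
Write $X_T$ for the pullback along a marked functor $T\to S$. All constructions below are natural in $X$.

Suppose first that $S=[m]^\sharp$. The chosen lifts define a retraction $r\colon X\to X_m$ and a natural transformation $\id\Rightarrow r$. Its components are marked by (b). For $g\colon x\to y$, the arrow $r(g)$ is the fibre part of the composite $x\to y\to ry$, so $r$ is marked by (b) again. Thus $r$ is a deformation retraction, and the claim follows.

Suppose next that $S=[m]^\flat$ with $m>0$. Put $A=X_{[m-1]^\flat}$ and $B=X_m$. The marked arrows of $A$ lie in fibres, so $r\colon A\to B$ is marked by (c). Moreover $X$ is the Grothendieck construction of $r$ over $[1]^\flat$. Consider the square
\[
\begin{tikzcd}
A\times\{1\}\ar[r]\ar[d,"r"']&A\times[1]^\flat\ar[d]\\
B\ar[r]&X .
\end{tikzcd}
\]
Without markings it is a pushout in $\Cat_\infty$, because the Grothendieck construction is the lax colimit \cite{GHN}. Since $W_X=W_A\amalg W_B$, both $L$ and $|W_{(-)}|$ take it to a pushout. By Lemma~\ref{lem:seg}, so does $\Lambda$. The claim follows by induction on $m$, as $\cS$ is cartesian.

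Now let $S$ be any category with the maximal or the minimal marking. Give each simplex $\sigma\colon[m]\to S$ the marking of the same kind, and consider the cocone of the $X_\sigma\to X$ over the category of simplices of $S$. The category of lifts of a simplex $\tau$ of $X$ has an initial object, with $\sigma=p\tau$. In the maximal case the same holds for marked lifts of marked simplices. In the minimal case a marked simplex lies in a fibre $X_s$, and its initial marked lift has $\sigma=s\colon[0]\to S$. So $\Lambda X\simeq\colim_\sigma\Lambda X_\sigma$ by Lemma~\ref{lem:colim}, and the claim follows.

For a general marking, consider
\[
\begin{tikzcd}
X_{W_S^\flat}\ar[r]\ar[d]&X_{S^\flat}\ar[d]\\
X_{W_S^\sharp}\ar[r]&X .
\end{tikzcd}
\]
The vertical maps are isomorphisms of underlying categories. The horizontal maps are isomorphisms on subcategories of marked arrows. By Lemma~\ref{lem:colim}, $\Lambda$ takes the square to a pushout. This proves the first assertion.

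Axioms (L3) and (L4) are special cases, the latter with $X'=S$. Axiom (L2) has been checked. Axiom (L1) holds because $\cS$ is closed under retracts.
\end{proof}

\subsection{Gluing and realization}

In this subsection $\W$ is any class satisfying (L1)--(L3).

\begin{lemma}[Theorem A, comma form]\label{lem:comma}
Let $f\colon C\to D$ be a marked functor over a category $S$. Give the comma categories the markings pulled back from $C$ and $D$. If $C_{s/}\to D_{s/}$ lies in $\W$ for all $s\in S$, then so does $f$.
\end{lemma}
\begin{proof}
Let $p\colon C\to S$ be the structure map. There is a natural isomorphism
\[
 \Gr_{s\in(S^\op)^\sharp}\,C_{s/}\;\cong\;\Gr_{c\in C}\,\bigl((S_{/pc})^\op\bigr)^\sharp .
\]
On either side, an object is an arrow $s\to pc$, and a morphism is a compatible pair $s'\to s$, $c\to c'$, marked when $c\to c'$ is. The categories $(S_{/pc})^\op$ have initial objects, so the projection to $C$ lies in $\W$ by (L3). The same holds for $D$. Now apply (L3) over $(S^\op)^\sharp$.
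\end{proof}

\begin{corollary}\label{cor:sharp}
If $u$ is a weak homotopy equivalence of categories, then $u^\sharp\in\W$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:cis} applies to the class of functors $u$ with $(u^\op)^\sharp\in\W$. Weak homotopy equivalences are stable under taking opposites.
\end{proof}

A \emph{sieve} in a poset is a downward closed subset.

\begin{lemma}\label{lem:glue}\leavevmode
\begin{enumerate}[label=\roman*)]
\item Let $(P_i)_{i\in I}$ be an increasing family of sieves in a marked poset $P$, indexed by a poset. Suppose that each $x\in P$ lies in $P_i$ for a least index $i=i(x)$. Then $P$ is the $\W$-colimit of the $P_i$.
\item For marked chains $D$ and $T$, the wedge $D\vee T$ is the $\W$-pushout of $D\leftarrow[0]\to T$.
\item Taking cones preserves $\W$-pushouts.
\end{enumerate}
\end{lemma}

Part i) applies to two sieves that cover $P$, together with their intersection. It also applies to the family of all principal sieves $P_{\le x}$.

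\begin{proof}
i) If $x\le y$ then $i(x)\le i(y)$. So $x\mapsto(i(x),x)$ is a marked section of $\Gr_{I^\sharp}P_i\to P$. The arrows $(i(x),x)\to(i,x)$ form a homotopy.

ii) Let $t$ be the bottom of $T$. The wedge is $\Gr_DF$, where $F$ has value $T$ at the top of $D$ and value $[0]$ elsewhere, and the transition maps to $T$ select $t$. The Grothendieck construction of the span is similarly $\Gr_DF'$. Here the top value $T'$ of $F'$ is the Grothendieck construction of the span $[0]\leftarrow[0]\to T$, and the transition maps select its left-hand point $l$. Let $m$ be the middle point, so that there are marked arrows $l\leftarrow m\to t$. The map $T'\to T$ is the composite of the deformation retractions $l\mapsto m$ and $m\mapsto t$. Now apply (L3) over $D$.

iii) Let $C$ be the $\W$-pushout of a span $G\colon I\to\Mk$. By Fubini, $\Gr_{I^\sharp}G^\cone$ is the Grothendieck construction of $\Gr_{I^\sharp}G\to I^\sharp$ over $[1]^\flat$. This arrow maps to $C\to[0]$ by two maps in $\W$, so (L3) applies.
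\end{proof}

\begin{construction}\label{con:R}
Let $\mathrm{Tw}$ be the category whose objects are the maps $\varphi\colon\theta\to\theta'$ of $\Delta$. A morphism $\varphi_1\to\varphi_2$ is a factorization $\varphi_1=b\varphi_2a$. For $Y\colon\Delta^\op\to\Cat$ put
\[
 RY=\Gr_{(\theta\to\theta')\in\mathrm{Tw}^\sharp}\ \theta^\flat\times Y(\theta')^\sharp .
\]
The evaluation functors $(t,\tau)\mapsto\tau(\varphi t)$ form a strict cocone, and so define a natural marked functor
\[
 \varepsilon_C\colon R\cN C\longrightarrow C .
\]
For a diagram $(Y_i)_{i\in I}$, let $\Gr_IY_i$ be the degreewise Grothendieck construction. Fubini gives
\begin{equation}\label{eq:R}
 R\bigl(\Gr_IY_i\bigr)\cong\Gr_{I^\sharp}RY_i .
\end{equation}
\end{construction}

\begin{proposition}\label{prop:R}\leavevmode
\begin{enumerate}[label=\roman*)]
\item There is a strongly saturated class $\cT$ in $\cP(\Delta)$ such that a map $g$ of $\Fun(\Delta^\op,\Cat)$ presents an element of $\cT$ if and only if $Rg\in\W$.
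\item For $\xi\in\Delta$, the map $\varepsilon\colon RN\xi\to\xi^\flat$ lies in $\W$.
\item $\cT$ contains the Segal equivalences.
\end{enumerate}
\end{proposition}
\begin{proof}
i) By Corollary~\ref{cor:sharp} and (L3), $R$ sends degreewise weak homotopy equivalences into $\W$. So the condition $Rg\in\W$ depends only on the map of $\cP(\Delta)$ that $g$ presents. This defines a class $\cT$ that contains the equivalences and satisfies $2$-out-of-$3$. A diagram of maps indexed by an ordinary category is presented by a strict diagram $(Y_i\to Y'_i)$, and its colimit by $\Gr_IY_i\to\Gr_IY'_i$. By \eqref{eq:R} and (L3), $\cT$ is closed under such colimits. These include coproducts and pushouts, so $\cT$ is closed under all colimits.

ii) The marked category $RN\xi$ is the Grothendieck construction of $\theta^\flat$ over the category of diagrams $\theta\to\theta'\to\xi$. The morphisms from $(\theta\to\xi=\xi)$ to $(\theta\to\theta'\to\xi)$ give a deformation retraction onto $\Gr_{\theta\in(\Delta_{/\xi})^\sharp}\theta^\flat$. This deformation retracts onto $\xi^\flat$, since $\Delta_{/\xi}$ has a terminal object. The composite is $\varepsilon$.

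iii) By ii), \eqref{eq:R} and Lemma~\ref{lem:glue}~ii), the maps $\Delta^m\amalg_{\Delta^0}\Delta^1\to\Delta^{m+1}$ lie in $\cT$.
\end{proof}

\subsection{Minimality and classification}

Let $\W$ be a directed localizer contained in $\W_\Lambda$. Call a marked category $C$ \emph{cellular} if $\varepsilon_C\in\W$. We will show that every marked category is cellular.

\begin{lemma}\label{lem:cell}\leavevmode
\begin{enumerate}[label=\roman*),noitemsep]
\item If $C\to D$ lies in $\W$, then $C$ is cellular if and only if $D$ is.
\item A $\W$-colimit of cellular marked categories is cellular.
\item Each $[m]^\flat$ is cellular, and so is the cone on a cellular marked chain.
\end{enumerate}
\end{lemma}
\begin{proof}
In i), the map $\cN C\to\cN D$ is a Segal equivalence because $\W\subset\W_\Lambda$. So $R$ sends it into $\W$. In ii), let $C$ be the $\W$-colimit of $G$. By Lemma~\ref{lem:colim}, $\Gr_I\cN G\to\cN C$ is a Segal equivalence. Hence three sides of the square
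\[
\begin{tikzcd}
\Gr_{I^\sharp}R\cN G\ar[r]\ar[d]&R\cN C\ar[d,"\varepsilon_C"]\\
\Gr_{I^\sharp}G\ar[r]&C
\end{tikzcd}
\]
lie in $\W$, and so does $\varepsilon_C$. Part iii) follows from Proposition~\ref{prop:R}~ii) and Lemma~\ref{lem:glue}~ii).
\end{proof}

\begin{proposition}\label{prop:chains}
Every marked chain $P$ is cellular.
\end{proposition}
\begin{proof}
We use induction on the number of elements, starting from $[0]$. Let $x$ be the top of $P$, let $D=P\setminus\{x\}$, and let $U\subset D$ be the set of $d$ for which $d\to x$ is marked. If $d'\to d$ is marked and $d\in U$, then $d'\in U$. If $U$ is empty, then $P=D^\cone$ is cellular. Otherwise let $a$ be the largest element of $U$.

Consider the poset $F$ below, whose nonidentity marked arrows are exactly the three indicated.
\[
\begin{tikzcd}
v\ar[r]\ar[dr,"\sim"']&w\ar[r,"\sim"]\ar[d,"\sim"]&x\\
&y&
\end{tikzcd}
\]
Sending $x$ to $w$ is a deformation retraction onto $\{v,w,y\}$, which in turn deformation retracts onto $y$. So $F\to[0]$ lies in $\W$.

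Let $Y$ be the set $D\amalg F$, with the order generated by the orders of $D$ and $F$, the relation $a<v$, and the relations $d<x$ for $d\in D$. Mark the marked arrows of $D$ and of $F$, together with $d\to v$ and $d\to y$ for $d\in U$. This marking is closed under composition.

The map $Y\to P$ that collapses $F$ to $x$ is a marked precofibration. The lift of $d\to x$ is $d\to v$ if $d\le a$, and $d\to x$ if $d>a$. Condition (b) holds because the marked arrows out of $v$ end at $v$ or $y$, and (c) is trivial. By (L4), $Y\to P$ lies in $\W$. It is therefore enough to show that $Y$ is cellular.

The sieves $Y_{\le x}$ and $Y_{\le y}$ cover $Y$, and their intersection is $Y_{\le w}$. By Lemma~\ref{lem:glue}~i) it suffices to treat these three.
\begin{itemize}
\item Put $E=Y_{\le v}=D_{\le a}\cup\{v\}$. Sending $a$ to $v$ is a deformation retraction of $E$ onto $D_{<a}\cup\{v\}$. It preserves the marking, because the source of a marked arrow $d\to a$ lies in $U$. The target is a chain with fewer elements than $P$. So $E$ is cellular, and hence so is $Y_{\le w}=E^\cone$.
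\item In the same way, sending $a$, $v$ and $w$ to $y$ is a deformation retraction of $Y_{\le y}$ onto the shorter chain $D_{<a}\cup\{y\}$.
\item Sending $w$ to $x$ is a deformation retraction of $Y_{\le x}$ onto $D\cup\{v,x\}$. No nonidentity marked arrow of this poset ends at $x$, so it is the cone on $D\cup\{v\}$. The latter is the union of the sieves $D$ and $E$, which meet in $D_{\le a}$. By Lemma~\ref{lem:glue}, its cone is the $\W$-pushout of
\[
 D^\cone\longleftarrow(D_{\le a})^\cone\longrightarrow E^\cone .
\]
All three are cones on cellular chains.\qedhere
\end{itemize}
\end{proof}

The next proof uses Segal's unravelling of a category \cite{Se}, followed by a subdivision marked as in \cite{BK}.

\begin{proposition}\label{prop:all}
Every marked category $C$ is cellular.
\end{proposition}
\begin{proof}
Let $C'$ have as objects the pairs $(c,i)$ with $c\in C$ and $i\in\mathbb N$. Its nonidentity arrows are the $(c,i)\to(c',j)$ with $i<j$, one for each arrow $c\to c'$. Give $C'$ the marking pulled back from $C$. Then $C'\to C$ is a marked precofibration, in which a nonidentity arrow $c\to c'$ lifts to $(c,i)\to(c',i+1)$. Its fibres are $\mathbb N^\sharp$, so it lies in $\W$ by (L4).

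Let $P$ be the poset of pairs $(I,\sigma)$, where $I\subset\mathbb N$ is finite and nonempty and $\sigma\colon I\to C$ is a functor, ordered by restriction. There is a functor
\[
 P\to C',\qquad(I,\sigma)\mapsto(\sigma(\max I),\max I),
\]
and we give $P$ the pulled back marking. This functor is again a marked precofibration. The lift of a nonidentity arrow $u\colon(c,i)\to(c',j)$ extends $\sigma$ to $I\cup\{j\}$ by means of $u$. The fibre over $(c,i)$ is maximally marked and has the initial object $(\{i\},c)$. So $P\to C'$ lies in $\W$.

Finally, $P$ is the $\W$-colimit of its principal sieves. The sieve below $(I,\sigma)$ is the poset of nonempty subsets $K\subset I$. The map $K\mapsto\{i\in I: i\le\max K\}$ is a deformation retraction of this poset onto a marked chain. We conclude by Proposition~\ref{prop:chains}.
\end{proof}

\begin{theorem}\label{thm:main}
The smallest directed localizer is $\W_\Lambda$. The smallest complete directed localizer is the class of Dwyer--Kan equivalences.
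\end{theorem}
\begin{proof}
Both classes are directed localizers. This is Proposition~\ref{prop:sound}, applied to the equivalences of $\Seg$ and to the maps inverted by $\ac$. The second class is complete.

Let $\W$ be any directed localizer, and let $\cT$ be its class from Proposition~\ref{prop:R}. Proposition~\ref{prop:all}, applied to the directed localizer $\W\cap\W_\Lambda$, shows that every $\varepsilon_C$ lies in $\W$. Hence for every marked functor $f$,
\begin{equation}\label{eq:main}
 f\in\W\iff R\cN f\in\W\iff\cN f\in\cT .
\end{equation}
Since $\cT$ contains the Segal equivalences, $\W_\Lambda\subset\W$. If $\W$ is complete, then \eqref{eq:main} shows that $\cT$ contains $NJ\to\Delta^0$. It then contains every map inverted by $\ac$, and so $\W$ contains every Dwyer--Kan equivalence.
\end{proof}

\begin{theorem}\label{thm:class}
The assignment $\cS\mapsto\Lambda^{-1}\cS$ is a bijection from cartesian classes in $\Seg$ to directed localizers. For $\W=\Lambda^{-1}\cS$, the functor $\Lambda$ induces an equivalence of $\infty$-categories
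\[
 \Mk[\W^{-1}]\simeq\Seg[\cS^{-1}].
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:R} for $\W_\Lambda$, the composite $\Lambda R$ descends to a functor $\cP(\Delta)\to\Seg$ which agrees with $\sg$ on $\Delta$. We claim that it preserves colimits. A colimit cocone over an ordinary category is presented by a strict cocone $Y_i\to Y$ such that $\Gr_IY_i\to Y$ is a degreewise weak homotopy equivalence. By \eqref{eq:R}, $R$ takes it to a $\W_\Lambda$-colimit, and Lemma~\ref{lem:colim} proves the claim. Thus $\Lambda R\simeq\sg$. Since all $\varepsilon_C$ lie in $\W_\Lambda$, the functors $\Lambda$ and $R$ induce inverse equivalences $\Mk[\W_\Lambda^{-1}]\simeq\Seg$. Moreover every map of $\Seg$ is equivalent to one of the form $\Lambda f$. This gives injectivity and the last assertion.

Given a directed localizer $\W$, let $\cS$ consist of the maps of Segal spaces that lie in $\cT$. As $\cT$ contains the Segal equivalences, $\cS$ is strongly saturated in $\Seg$. We have $\W=\Lambda^{-1}\cS$ by \eqref{eq:main}. Finally $\cS$ is cartesian, because $\W$ is stable under products and $\Lambda$ preserves them.
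\end{proof}

\begin{corollary}\label{cor:dual}
Let $\W$ be a directed localizer. Then $\W$ is closed under retracts, and it contains every morphism of marked precofibrations that lies in $\W$ on each fibre. It also satisfies the duals of \textup{(L3)} and \textup{(L4)}.
\end{corollary}
\begin{proof}
The first sentence follows from Theorem~\ref{thm:class} and Proposition~\ref{prop:sound}. The functor $\Lambda$ commutes with taking opposites, and the opposite of a cartesian class is cartesian. So $\{f: f^\op\in\W\}$ is a directed localizer.
\end{proof}

For Dwyer--Kan equivalences, the next statement is the case of ordinary categories of the cofinality criterion in \cite{Ab,AS23}.

\begin{corollary}\label{cor:cof}
Let $\W$ be a directed localizer and $f\colon C\to D$ a marked functor. The following are equivalent.
\begin{enumerate}[label=\roman*),noitemsep]
\item For every $F\colon D\to\Mk$, the functor $\Gr_CFf\to\Gr_DF$ lies in $\W$.
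\item For every $d\in D$, the functor $C_{d/}\to D_{d/}$ lies in $\W$.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition ii) is the case $F=D(d,-)$ of i). Assume ii), and consider the bar construction
\[
 B_m=\coprod_{d_0\to\dots\to d_m}F(d_0)\times D(d_m,-).
\]
By (L3), $\W$ is stable under coproducts and under products with a marked category. So i) holds for each $B_m$, and by Fubini it holds for $\Gr_{(\Delta^\op)^\sharp}B_\bullet$. The augmentation $B_\bullet(d)\to F(d)$ is split for each $d$, so $\Lambda$ takes it to a colimit. By Lemma~\ref{lem:colim} and Theorem~\ref{thm:main} it is a $\W$-colimit. Hence i) holds for $F$ by (L3).
\end{proof}

\subsection{Independence of the axioms}

Write $hC=C[W_C^{-1}]$ for the ordinary localization, which is the homotopy category of $LC$.

\begin{proposition}\label{prop:indep}
There are classes $\W_A$ and $\W_I$, both properly contained in the Dwyer--Kan equivalences, that satisfy \textup{(L1)}, \textup{(L2)} and the conclusion of Lemma~\ref{lem:comma}, and contain $J^\flat\to[0]$. The class $\W_A$ satisfies \textup{(L4)} but not \textup{(L3)}. The class $\W_I$ satisfies \textup{(L3)} but not \textup{(L4)}.
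\end{proposition}
\begin{proof}
Let $A(C)$ be the set of isomorphism classes in $\Fun([1],hC)$ that are represented by an arrow of $C$. Let $I(C)$ be the set of isomorphism classes in the idempotent completion $\Kar(hC)$ that are represented by an idempotent of $C$. These are functors from $\Mk$ to sets, and they take Dwyer--Kan equivalences to injections. Let $\W_A$ and $\W_I$ consist of the Dwyer--Kan equivalences that $A$, respectively $I$, takes to surjections. Each is the class of maps inverted by a functor, so it is weakly saturated. Each contains $[1]^\sharp\to[0]$ and $J^\flat\to[0]$.

A marked precofibration with nonempty fibres is surjective on arrows, so $\W_A$ satisfies (L4). In the situation of Lemma~\ref{lem:comma}, every arrow of $D$ lifts to some $D_{s/}$. Its class then comes from $A(C_{s/})$, and hence from $A(C)$. So the conclusion of that lemma holds for $\W_A$. The functor $Z\to[2]^\flat$ of the introduction misses the class of $0\to2$. It is therefore not in $\W_A$, and (L3) fails.

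To prove (L3) for $\W_I$, let $X=\Gr_SF$. For an idempotent $e\colon s\to s$ of $S$, define $\Phi_e\colon F(s)\to\Kar(hX)$ as follows. An object $x$ goes to the idempotent $(e,\id)$ on $(s,e_!x)$, and an arrow $\alpha$ goes to $(e,e_!\alpha)$. If $\alpha$ is marked, then $(\id,e_!\alpha)$ is invertible in $hX$ and intertwines the two idempotents. So $\Phi_e$ extends to $\Kar(hF(s))$, naturally in $F$. We claim that
\[
 I(X)=\bigcup_{(s,e)}\Phi_e\bigl(I(F(s))\bigr).
\]
The right side is clearly contained in the left. Conversely, let $g=(e,\alpha)$ be an idempotent on $(s,x)$, so that $e^2=e$ and $\alpha\circ e_!\alpha=\alpha$. Then $\beta=e_!\alpha$ is an idempotent on $e_!x$, and $e_!\beta=\beta$. Put
\[
 q=(e,\id)\colon(s,x)\to(s,e_!x),\qquad j=(\id,\alpha)\colon(s,e_!x)\to(s,x).
\]
Then $jq=g$ and $qj=(e,\beta)=\Phi_e(\beta)$. Both are idempotent, so $qjq$ and $jqj$ are inverse isomorphisms between them in $\Kar(hX)$. This proves the claim. Axiom (L3) for $\W_I$ follows, and with it Lemma~\ref{lem:comma}.

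Finally, let $C$ be the monoid $\{1,e\}$ with $e^2=e$ and the minimal marking. The functor $C'\to C$ from the proof of Proposition~\ref{prop:all} satisfies the hypothesis of (L4) for $\W_I$. But $C'$ has no nonidentity idempotents, and $e$ is not isomorphic to $1$ in $\Kar(C)$. So this Dwyer--Kan equivalence is not in $\W_I$.
\end{proof}

\begin{remark}
The definition of $\W_A$ extends to marked $\infty$-bicategories, with $1$-morphisms in place of arrows. A $1$-morphism $g\colon d\to d'$ lifts to the morphism $\id_d\to g$ of the lax comma object under $d$. Hence the Theorem A of \cite{AS23} remains true when equivalences of localizations are replaced by $\W_A$ in both hypothesis and conclusion. So that theorem cannot be used to derive $Z\to[2]^\flat$ from maps in $\W_A$.
\end{remark}

\subsection{Marked \texorpdfstring{$n$}{n}-categories}

Fix $1\le n<\infty$. A \emph{marked $n$-category} is a small strict $n$-category with a set of marked cells of positive dimension, which contains the identities and is closed under composition. These form a category $\Mk_n$, which contains $\Mk$.

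The suspension $\Sigma K$ has two objects and hom-object $K$ between them, with the marking induced from $K$. Joyal's category $\Theta_n$ consists of the wedges $\Sigma K_1\vee\dots\vee\Sigma K_m$ with $m\ge0$ and $K_i\in\Theta_{n-1}$, where $\Theta_0=\{[0]\}$. Put $D_k=\Sigma^k[0]$, and let $D_k^+=\Sigma^{k-1}([1]^\sharp)$ be the marked $k$-cell. Unmarked $n$-categories are given the minimal marking.

Let $S\in\Mk_n$, and let $F\colon S\to\Mk_n$ be a functor that sends cells of dimension at least $2$ to identities. A $k$-cell of $\Gr_SF$ between the objects $(s,x)$ and $(t,y)$ is a pair $(\alpha,\beta)$. Here $\alpha$ is a $k$-cell of $S$ between $s$ and $t$, and $\beta$ is a $k$-cell of $F(t)$ between $\alpha_!x$ and $y$. The pair is marked if $\alpha$ and $\beta$ are. We read (L3) as a statement about these diagrams.

\begin{definition}
An \emph{$n$-localizer} is a class $\W$ of morphisms of $\Mk_n$ that satisfies (L1)--(L3), contains $J^\flat\to[0]$, and has the following two properties.
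\begin{itemize}
\item[(C)] Let $p\colon X\to S$ be surjective on marked cells. If $X\times_S\theta\to\theta$ lies in $\W$ for every $\theta\in\Theta_n$ and every $\theta\to S$, then $p\in\W$.
\item[(S)] If $f\in\W$ is a functor of marked $(n-1)$-categories, then $\Sigma f\in\W$.
\end{itemize}
\end{definition}

Axiom (C) is the \emph{cellular Theorem A}. It is modelled on Quillen's criterion for simplicial maps whose inverse images of closed simplices are contractible \cite[\S1]{Qu}; compare also \cite{Hi24}. We do not know whether it can be replaced by a fibrewise axiom like (L4) when $n\ge2$.

Let $N$ now denote the nerve with values in the $\infty$-category $\cP(\Theta_n)$ of presheaves of spaces. Following Rezk \cite{Re10}, let $\ell\colon\cP(\Theta_n)\to\Cat_{(\infty,n)}$ be the localization at the maps
\begin{equation}\label{eq:rezk}
 N\Sigma^k\theta\amalg_{ND_k}N\Sigma^k\theta'\to N\Sigma^k(\theta\vee\theta'),
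 \qquad N\Sigma^kJ\to ND_k ,
\end{equation}
for $0\le k<n$ and $\theta,\theta'\in\Theta_{n-k}$. We use the following facts from \cite{Re10,BSP}.
\begin{enumerate}[label=(R\arabic*),noitemsep]
\item $\ell$ preserves finite products.
\item $D_k\to D_{k-1}$ is an epimorphism in $\Cat_{(\infty,n)}$, and a $k$-cell factors through it exactly when it is an equivalence.
\item The full inclusion $\Cat_{(\infty,n-1)}\to\Cat_{(\infty,n)}$ preserves colimits, and the suspension preserves connected colimits. Both are compatible with $\ell N$.
\item Pullback along any functor to $[1]$ preserves colimits in $\Cat_{(\infty,n)}$.
\end{enumerate}
Let $L_nC$ be the pushout of $\ell NC$ along one copy of $D_k\to D_{k-1}$ for each marked $k$-cell. By (R2), functors out of $L_nC$ are the functors out of $\ell NC$ that send marked cells to equivalences. This has the following consequence.
\begin{itemize}
\item[($*$)] If $N$ takes a strict cocone $G\to C$ to a colimit, and the marking of $C$ is generated by those of the $G(i)$, then $L_n$ takes the cocone to a colimit. It is enough here that $\ell N$ take it to a colimit.
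\end{itemize}

\begin{proposition}\label{prop:nsound}
The maps inverted by $L_n$ form an $n$-localizer.
\end{proposition}
\begin{proof}
Axioms (L1), (L2) and the condition on $J$ are clear, and (S) follows from (R3). For (C), apply ($*$) to the cocones indexed by all $\theta\to S$. It shows that $L_n$ inverts $X\times_SS^\flat\to S^\flat$. The map $L_np$ is obtained from this by inverting the marked cells of $X$ and their images.

Before proving (L3), we show that $L_n$ preserves finite products. A marked cell $(\alpha,\beta)$ of a product is the composite of cells $(\alpha,d)$ and $(c,\beta)$, where $c$ and $d$ are objects. So it suffices to show that a cell of a functor $(\infty,n)$-category is an equivalence once its components are. In other words, for a presheaf $Y$ with space of objects $Y_0$, collapsing $Y_0\times D_k$ to $Y_0\times D_{k-1}$ should turn $\ell(Y\times D_k)$ into $\ell(Y\times D_{k-1})$. By taking colimits and using (R1), we may assume that $Y=\Sigma K$ with $K\in\Theta_{n-1}$. The nerve of $\Sigma K\times D_k$ is the union of the nerves of $\Sigma K\vee D_k$ and $D_k\vee\Sigma K$ along that of $\Sigma(K\times D_{k-1})$. Collapsing gives
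\[
 (\Sigma K\vee D_{k-1})\amalg_{\Sigma(K\times D_{k-1})}(D_{k-1}\vee\Sigma K).
\]
For $k=1$ this is $\Sigma K$. For $k>1$ both maps factor through the epimorphism $\Sigma(K\times D_{k-1})\to\Sigma(K\times D_{k-2})$, so the pushout is $\Sigma K\times D_{k-1}$.

We now prove (L3), first for $S=\Sigma K$ with $K\in\Theta_{n-1}$. A diagram is then a marked functor $r\colon A\to B$. It suffices to show that $L_n(\Gr_Sr)$ is the pushout of $L_n(\Sigma K\times A)$ and $L_nB$ along $L_nA$. The marking of $\Gr_Sr$ is generated by those of $A$ and $B$. So by ($*$) we may forget the markings, and must show that $\ell$ inverts
\[
 N(\Sigma K\times A)\amalg_{NA}NB\longrightarrow N\bigl(\Gr_Sr\bigr).
\]
Call $r$ a \emph{model} if it is the inclusion $\xi_0\subset\xi$ of the full subcategory on an initial segment of the objects of some $\xi\in\Theta_n$. The value of the target at $\xi$ is
\[
 \coprod_{\xi\to\Sigma K}\Hom\bigl((\xi_0\subset\xi),r\bigr),
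\]
where $\xi_0$ is the preimage of the first object. The value of the source at $\xi$ is a homotopy pushout of coproducts of $\Hom((\xi\subset\xi),r)$ and $\Hom((\emptyset\subset\xi),r)$. So both sides, as functors of $r$, are left Kan extended from the models, and we may assume that $r$ is a model.

If $\xi_0$ is empty, there is nothing to prove. Otherwise $\xi=\xi_0\vee\xi_1$, and $\Gr_Sr$ is the wedge of $Q=\Sigma K\times\xi_0$ with $\xi_1$ at the last object of $Q$. Pull back the pushout $[1]\amalg_{[0]}\xi_1\simeq[1]\vee\xi_1$ along the functor $Q\to[1]$ that sends only the last object to $1$. The $n$-categories involved have no nonidentity invertible cells, so their nerves are local and the pullbacks are the strict ones. By (R4) we get $\Gr_Sr\simeq Q\amalg_{[0]}\xi_1\simeq Q\amalg_{\xi_0}\xi$, as required.

For $S=\Sigma K\vee\theta$ in $\Theta_n$, the marked $n$-category $\Gr_SF$ is the Grothendieck construction of $F(0)\to\Gr_\theta F$ over $\Sigma K$. By induction, (L3) holds for all $S\in\Theta_n$. By ($*$) it then holds for every minimally marked $S$. For general $S$, ($*$) exhibits $L_n(\Gr_SF)$ as the pushout of $L_n(\Gr_{S^\flat}F)$ along the maps
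\[
 L_n(D_k\times F(s))\longrightarrow L_n(D_k^+\times F(s)),
\]
one for each marked $k$-cell of $S$, where $s$ is its source object. This finishes the proof.
\end{proof}

Now let $\W$ be an $n$-localizer. Lemma~\ref{lem:htpy} and Corollary~\ref{cor:sharp} hold for $\W$. Define $R$ as in Construction~\ref{con:R}, with $\Theta_n$ in place of $\Delta$. Evaluation gives a natural map $\varepsilon_C\colon RNC\to C$ for unmarked $C$. The proofs of Proposition~\ref{prop:R}~i) and~ii) use no special property of $\Delta$, so these statements hold, with a class $\cT$ in $\cP(\Theta_n)$. The proof of Lemma~\ref{lem:glue}~ii) applies unchanged to wedges $\theta\vee\theta'$ in $\Theta_n$.

\begin{lemma}\label{lem:cover}
Let $\cU$ be a small full subcategory of $(\Mk_n)_{/C}$ that is closed under binary products. Suppose that every $\theta\to C$ with $\theta\in\Theta_n$, and every $D_k^+\to C$, factors through an object of $\cU$. Then $C$ is the $\W$-colimit of $\cU$, and $N$ takes this cocone to a colimit.
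\end{lemma}
\begin{proof}
The category of factorizations of $\theta\to C$ through $\cU$ is nonempty and has binary products, so it is weakly contractible. This gives the second assertion. For the first, by (C) it suffices to show that each
\[
 p\colon\Gr_{A\in\cU^\sharp}\,(A\times_C\theta)\longrightarrow\theta
\]
lies in $\W$. A factorization $j\colon\theta\to A_0$ defines a section $i$ of $p$. The endofunctor $(A,a,t)\mapsto(A\times_CA_0,(a,jt),t)$ has homotopies to the identity and to $ip$, given by the two projections. So $p$ is a deformation retraction.
\end{proof}

\begin{lemma}\label{lem:nflat}
For every unmarked $n$-category $C$, the map $\varepsilon_C$ lies in $\W$.
\end{lemma}
\begin{proof}
The property holds on $\Theta_n$. By \eqref{eq:R} and Lemma~\ref{lem:cover}, it passes to $C$ from the objects of any $\cU$ as in that lemma whose objects are unmarked. Take for $\cU$ the maps $A\to C$ with $A$ a sub-$n$-category of a finite product $\Pi$ of objects of $\Theta_n$. This reduces us to the case $C\subset\Pi$.

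We claim that any $\theta\to\Pi$ factors as a map $\theta\to\theta'$ that is surjective on cells, followed by an injection, with $\theta'\in\Theta_n$. Write $\theta=\Sigma K_1\vee\dots\vee\Sigma K_m$. Delete the summands whose two objects have the same image; these are sent to identities. Each remaining $K_i$ maps to a hom-object of $\Pi$, which is a finite product of objects of $\Theta_{n-1}$. By induction on $n$, replace $K_i$ by its image. The resulting wedge $\theta'$ embeds in $\Pi$, because for objects $x\le y\le z$ of $\Pi$ the composition $\Pi(x,y)\times\Pi(y,z)\to\Pi(x,z)$ is an isomorphism.

Now use induction on the number of cells of $C\subset\Pi$. If $C$ is isomorphic to an object of $\Theta_n$, we are done. Otherwise the claim shows that every $\theta\to C$ factors through a proper sub-$n$-category. Apply Lemma~\ref{lem:cover} to the poset of these.
\end{proof}

\begin{theorem}\label{thm:n}
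The smallest $n$-localizer is the class of marked functors inverted by $L_n$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:nsound}, it remains to show that $\W$ contains these functors.

We first show that $\cT$ contains the maps \eqref{eq:rezk}. For the second kind, this follows from (S) and Lemma~\ref{lem:nflat}. For the first kind, let $M$ be the Grothendieck construction of the span $\theta\leftarrow[0]\to\theta'$. Let $M_0$ be its middle point, and let $M_1$ and $M_2$ be the full subcategories on $M_0\cup\theta$ and $M_0\cup\theta'$. The maps $M_1\to\theta$ and $M_2\to\theta'$ are deformation retractions, and $M\to\theta\vee\theta'$ lies in $\W$ by Lemma~\ref{lem:glue}~ii). By (S), their $k$-fold suspensions lie in $\W$.

A map from an object of $\Theta_n$ to $M$ lands in $M_1$ or in $M_2$. A map from an object of $\Theta_n$ to a suspension is either constant or determined by a single wedge summand. By induction on $k$, a map from an object of $\Theta_n$ to $\Sigma^kM$ therefore lands in $\Sigma^kM_1$ or in $\Sigma^kM_2$. By Lemma~\ref{lem:cover}, $\Sigma^kM$ is their $\W$-pushout along $\Sigma^kM_0=D_k$. Hence $\Sigma^k(\theta\vee\theta')$ is the $\W$-pushout of $\Sigma^k\theta\leftarrow D_k\to\Sigma^k\theta'$, and \eqref{eq:R} gives what we want. So $\cT$ contains every map inverted by $\ell$.

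For an unmarked $n$-category $C$ and a set $E$ of cells of positive dimension, write $|e|$ for the dimension of $e$. Let $H(C,E)$ be the Grothendieck construction, over the maximally marked span, of
\[
 C\longleftarrow\coprod_{e\in E}D_{|e|}\longrightarrow\coprod_{e\in E}D^+_{|e|}.
\]
The maps $D_k^+\to D_{k-1}$ lie in $\W$ by (L2) and (S). By \eqref{eq:R} and Lemma~\ref{lem:nflat}, a natural zigzag in $\W$ joins $H(C,E)$ to the image under $R$ of the homotopy pushout
\[
 NC\amalg_{\coprod ND_{|e|}}\coprod ND_{|e|-1}.
\]
Hence $H$ sends a map of pairs into $\W$ whenever it induces an equivalence after the chosen cells are inverted.

Finally, let $C$ be marked. Let $E$ be its set of marked cells, and let $E'\subset E$ consist of those that are not identities. The functor $H(C^\flat,E')\to C$ is surjective on marked cells. In its pullback along $\theta\to C$, the markings of the $D_{|e|}^+$ play no role, because no identity of $\theta$ maps to a cell of $E'$. That pullback is thus the Grothendieck construction of a span of the form $\theta\leftarrow V=V$, which deformation retracts onto $\theta$. So $H(C^\flat,E')\to C$ lies in $\W$ by (C).

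By the previous paragraph, $H(C^\flat,E')\to H(C^\flat,E)$ lies in $\W$. Hence so does $H(C^\flat,E)\to C$, and this map is natural in $C$. If $L_nf$ is an equivalence, then $H(f)\in\W$, and therefore $f\in\W$.
\end{proof}

\end{document}
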